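# The shuffle realization of quantum loop groups by a dimension count at $q=1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neguț and Tsymbaliuk proved that the positive half of a quantum loop group of finite type is isomorphic to the Feigin–Odesskii shuffle algebra, and that it has a PBW basis indexed by standard Lyndon loop words. We give a short proof of both theorems, uniform in the type. After truncating to non-negative loop degrees, we compare the source, target and rank of the shuffle map with $\mathcal U(\mathfrak n[t])$ at $q=1$. The proof uses only textbook facts about Lie algebras and Lyndon words.

## 1. Introduction

### 1.1. Definitions

Let $\mathfrak g=\mathfrak n^-\oplus\mathfrak h\oplus\mathfrak n$ be a split semisimple Lie algebra over $\mathbb Q$. It has positive roots $\Delta^+$, simple roots $\alpha_i$ $(i\in I)$ and root vectors $x_\alpha\in\mathfrak n$, with $x_i=x_{\alpha_i}$. Put
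$$d_{ij}=(\alpha_i,\alpha_j),\qquad a_{ij}=2d_{ij}/d_{ii},\qquad q_i=q^{d_{ii}/2},\qquad K=\mathbb Q(q).$$
Let $\mathbb N=\{0,1,\dots\}$ and $Q^+=\sum\mathbb N\alpha_i$, and let $|\nu|$ be the height of $\nu\in Q^+$.

**The quantum loop algebra.** The $K$-algebra $U=U_q(L\mathfrak n^+)$ has generators $e_{i,r}$ $(i\in I,\ r\in\mathbb Z)$ of degree $(\alpha_i,r)$. Its relations are
$$e_{i,r+1}e_{j,s}-q^{d_{ij}}e_{i,r}e_{j,s+1}=q^{d_{ij}}e_{j,s}e_{i,r+1}-e_{j,s+1}e_{i,r}\tag{1}$$
and, for $i\ne j$ and $m=1-a_{ij}$,
$$\sum_{\sigma\in S_m}\sum_{k=0}^m(-1)^k\binom mk_{q_i}e_{i,r_{\sigma(1)}}\cdots e_{i,r_{\sigma(k)}}\,e_{j,s}\,e_{i,r_{\sigma(k+1)}}\cdots e_{i,r_{\sigma(m)}}=0.\tag{2}$$
This is the standard presentation of the positive subalgebra of $U_q(L\mathfrak g)$ [He]. It is the one through which the map $\Upsilon$ below is defined. We never use the rest of $U_q(L\mathfrak g)$.

**The shuffle algebra.** For $\nu=\sum k_i\alpha_i$, let $V_\nu$ be the space of rational functions over $K$ in $k_i$ variables of each colour $i$, symmetric in the variables of each colour. Such a function has *weight* $\nu$. It has *degree* $(\nu,d)$ if it is also homogeneous of degree $d$.

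When the variables are listed as $z_1,\dots,z_k$, with colours $i_1,\dots,i_k$, put
$$\zeta_{ab}=\frac{z_a-q^{-d_{i_ai_b}}z_b}{z_a-z_b}.$$
The space $V=\bigoplus V_\nu$ is an associative algebra under
$$(R*R')(z_1,\dots,z_k)=\sum_{S\sqcup T=\{1,\dots,k\}}R(z_S)R'(z_T)\prod_{a\in S,\,b\in T}\zeta_{ab},\tag{3}$$
where the sum is over the splittings whose colours match $R$ and $R'$.

Let $D$ be the product of the differences of all pairs of variables of different colours, with signs fixed by an order on $I$. The subspace $A=\bigoplus A_\nu\subset V$ consists of the functions $\varphi/D$, where $\varphi$ is a colour-symmetric Laurent polynomial satisfying the *wheel conditions*. These say that, for $i\neq j$ and $m=1-a_{ij}$, the polynomial $\varphi$ vanishes when $m$ variables of colour $i$ and one of colour $j$ are set equal, respectively, to
$$z,\ q_i^2z,\ \dots,\ q_i^{2m-2}z\qquad\text{and}\qquad q_i^{m-1}z.\tag{4}$$

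Enriquez [E1] defined a homomorphism $\Upsilon:U\to V$, with image in $A$, which sends $e_{i,r}$ to the function $z^r$ of one variable of colour $i$. For completeness, the Appendix verifies its existence. Write $1_i=\Upsilon(e_{i,0})$.

**Words and series.** A *word* is a monomial in noncommuting letters $x_{i,r}$. The letter $x_{i,r}$ has degree $(\alpha_i,r)$, and we call $r$ its *exponent*. Put $y_a=z_a/z_{a+1}$ for $a<k$ and $y_k=z_k$, so that
$$z_1^{r_1}\cdots z_k^{r_k}=\prod_a y_a^{\,r_1+\dots+r_a}.\tag{5}$$
To *expand* a function means to expand it in $K[[y_1,\dots,y_k]][y_1^{-1},\dots,y_k^{-1}]$, that is, for $|z_1|\ll\dots\ll|z_k|$.

The loop word algebra of [NT] is $\mathcal F=\bigoplus\mathcal F_{(\nu,d)}$. An element of $\mathcal F_{(\nu,d)}$ is a family of such series $F_{\mathbf i}$, homogeneous of degree $d$, indexed by the colour sequences $\mathbf i$ of weight $\nu$. It is read as an infinite sum of words: the monomial (5) in $F_{\mathbf i}$ stands for $x_{i_1,r_1}\cdots x_{i_k,r_k}$. The product is
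$$(F*G)_{\mathbf i}=\sum_{S\sqcup T}F_{\mathbf i_S}(z_S)\,G_{\mathbf i_T}(z_T)\prod_{S\ni a>b\in T}\frac{\zeta_{ab}}{\zeta_{ba}}.\tag{6}$$

**Lyndon words.** Fix any order on $I$. Set $x_{i,r}<x_{j,s}$ if $r>s$, or if $r=s$ and $i<j$. Order words lexicographically, a proper prefix being smaller than the whole word.

A word is *Lyndon* if it is smaller than all its proper suffixes. A Lyndon word $u$ of length at least two has a *standard factorization* $u=u_1u_2$ into Lyndon words, where $u_2$ is its longest proper Lyndon suffix. Starting from $[x_{i,r}]=x_{i,r}$ and $e_{x_{i,r}}=e_{i,r}$, define
$$[u]=\big[[u_1],[u_2]\big],\qquad e_u=e_{u_1}e_{u_2}-q^{(\nu_1,\nu_2)}e_{u_2}e_{u_1}\in U,$$
where $\nu_j$ is the weight of $u_j$.

Let $\pi$ be the homomorphism from the free algebra on the letters to $\mathcal U(\mathfrak n[t^{\pm1}])$ with $\pi(x_{i,r})=x_it^r$. A Lyndon word $u$ is *standard* if $\pi[u]$ is not a linear combination of the $\pi[v]$ with $v>u$ Lyndon. In [NT] this definition is made through finite subalphabets. The two versions agree, as noted after Lemma 7.

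### 1.2. The theorems

The following are the two main theorems of [NT] (Theorems 1.7 and 1.5 there).

**Theorem A.** *The map $\Upsilon:U\to A$ is an isomorphism.*

**Theorem B.**

1. *There is an injective algebra homomorphism $U\to\mathcal F$ with $e_{i,r}\mapsto x_{i,r}$.*
2. *The degree is a bijection from the standard Lyndon words to $\Delta^+\times\mathbb Z$. Write $\ell$ for its inverse.*
3. *The induced order is convex: if $\beta,\gamma,\beta+\gamma\in\Delta^+\times\mathbb Z$ and $\ell(\beta)<\ell(\gamma)$, then $\ell(\beta)<\ell(\beta+\gamma)<\ell(\gamma)$.*
4. *The products $e_{\ell_1}\cdots e_{\ell_n}$, over standard Lyndon words $\ell_1\ge\dots\ge\ell_n$, form a basis of $U$.*

The versions for the negative half follow at once. That algebra has the opposite relations, so $e_{i,r}\mapsto f_{i,-r}$ identifies it with $U$.

### 1.3. Previous work

The algebra $A$ originates with Feigin and Odesskii [FO]. Enriquez [E2] used Lie bialgebra duality to prove injectivity over $\mathbb C[[\hbar]]$, modulo the elements divisible by every power of $\hbar$. Theorem A in type $A$ is due to Neguț [N1]; see also Tsymbaliuk [Ts].

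The general proof in [NT] realizes the Lyndon order by a reduced word in the affine Weyl group. It then transfers Beck's PBW basis [B] to $U$, using the Drinfeld–Beck isomorphism and Damiani's coproduct formulas. Injectivity follows from this basis and [E2]. Surjectivity uses a bialgebra pairing, the Ding–Jing identity, and a comparison of good and standard words.

Several later approaches exist.

- Hu and Tsymbaliuk treat types $B,C,D,G_2$ with specialization maps adapted to each type [HT1, HT2].
- Neguț treats symmetric Cartan matrices, for any $q$ that is not a root of unity [N2].
- Neguț proves a general duality between the kernel and image of a shuffle map [N3]. This can replace the surjectivity count in [NT], but the kernel must still be determined.
- Neguț and Tsymbaliuk treat classical super types by analysing specialization patterns [NT2].

To my knowledge, the proofs available for all finite types at once still pass through the PBW theory of quantum affine algebras.

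### 1.4. What is new

The theorems are those of [NT]; the contribution is the proof. For $\beta\in Q^+\times\mathbb Z$ put
$$p(\beta)=\dim\mathcal U(\mathfrak n[t])_\beta<\infty.$$
We define truncations $U^{\ge}$ and $A^{\ge}$, with $\Upsilon(U^\ge)\subset A^\ge$, and prove directly that
$$\dim U^\ge_\beta\le p(\beta),\qquad \dim A^\ge_\beta\le p(\beta),\qquad \dim\Upsilon(U^\ge_\beta)\ge p(\beta).\tag{7}$$
This gives injectivity and surjectivity together. It needs no braid group, Drinfeld–Jimbo presentation, quantum coproduct, quantum pairing or Lyndon words.

The quantum PBW theorem becomes a corollary, valid for every order of the roots and a wide choice of root vectors (Corollary 6). Section 6 adds a short proof of the combinatorial parts of Theorem B.

No result of [NT] or [E2] is used. Beyond the classical PBW theorem and basic properties of roots, we use two textbook facts.

- In an $\mathfrak{sl}_2$-module on which $H$ is diagonalizable and $E,F$ are locally nilpotent, the $H$-eigenspaces for $\lambda$ and $-\lambda$ are isomorphic [K, Ch. 3].
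- The $[u]$, for $u$ Lyndon, form a basis of the free Lie algebra. Each $[u]$ equals $u$ plus a combination of larger words of the same length [Lo, Ch. 5]. This fact is used only in Section 6.

As in [NT], $q$ is an indeterminate. We do not reprove the comparison of the $e_u$ with Beck's root vectors, which is not part of either theorem.

## 2. The upper bound for $U$

A vector or function is *finite* if it has no pole at $q=1$. A bar denotes its value there. We use two observations from linear algebra.

**(S1)** Finite vectors whose values are linearly independent over $\mathbb Q$ are linearly independent over $K$. In particular, finite vectors whose values span $\mathbb Q^n$ span $K^n$.

**(S2)** Every subspace of $K^n$ has a basis of finite vectors whose values are linearly independent.

For (S1), a minor that is nonzero at $q=1$ is nonzero. For (S2), write a basis as the rows of a matrix, choose a maximal minor of least order at $q=1$, and multiply by the inverse of that submatrix. The result contains an identity block, and it is finite by Cramer's rule.

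The next lemma is known (see [E2] for $\Gamma=\mathbb Z$). We prove it by Serre's reflection argument.

**Lemma 1.** *Let $\Gamma=\mathbb N$ or $\mathbb Z$. Let $L$ be the Lie algebra with generators $x_{i,r}$ $(r\in\Gamma)$ and relations*
$$[x_{j,r+1},x_{k,s}]=[x_{j,r},x_{k,s+1}],\tag{8}$$
$$\operatorname{ad}x_{j,r_1}\cdots\operatorname{ad}x_{j,r_m}(x_{k,s})=0\qquad(j\ne k,\ m=1-a_{jk}).\tag{9}$$
*Then $x_{i,r}\mapsto x_it^r$ identifies $L$ with $\mathfrak n[t]$ or $\mathfrak n[t^{\pm1}]$, respectively.*

*Proof.* By (8), $[x_{j,r},x_{k,s}]$ depends only on $j,k$ and $r+s$. Antisymmetry then gives $[x_{j,r},x_{j,s}]=0$. Hence, for fixed $j,k$, the element
$$Y_n=\operatorname{ad}x_{j,r_1}\cdots\operatorname{ad}x_{j,r_n}(x_{k,s})$$
depends only on $n$ and the total exponent.

Fix $i$. For $r\in\Gamma$, the rules $H_r(x_{j,s})=a_{ij}x_{j,r+s}$ preserve the ideal of relations, so they define commuting derivations of $L$. We claim that there is a derivation
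$$F:L\to\Big(\bigoplus_r\mathbb QH_r\Big)\ltimes L,\qquad F(x_{j,r})=-\delta_{ij}H_r.$$
It respects (8), because
$$F[x_{j,r},x_{k,s}]=-\delta_{ij}a_{ik}x_{k,r+s}+\delta_{ik}a_{ij}x_{j,r+s}$$
depends only on $r+s$. For (9) there are two nontrivial cases.

- If $i=j$, then $F$ sends the left side to $-\sum_{c=1}^m\big(2(m-c)+a_{jk}\big)Y_{m-1}=-m(m-1+a_{jk})Y_{m-1}=0$.
- If $i=k$, it gives $a_{ij}\operatorname{ad}x_{j,r_1}\cdots\operatorname{ad}x_{j,r_{m-1}}(x_{j,r_m+s})$. For $m\ge2$ this vanishes because the $x_{j,r}$ commute. For $m=1$ it vanishes because $a_{ij}=0$.

Since $L$ is zero in weight $2\alpha_i$, the operators $E=\operatorname{ad}x_{i,0}$, $H_0$ and $F$ preserve $M=\bigoplus_{\nu\ne\alpha_i}L_\nu$. They satisfy the $\mathfrak{sl}_2$ relations there; in particular, $[E,F]=H_0$ is the Leibniz rule for $F$. The operator $F$ is locally nilpotent because it lowers height. The derivation $E$ is locally nilpotent because it is so on the generators. Applying the $\mathfrak{sl}_2$ fact to $\bigoplus_nM_{(\nu+n\alpha_i,d)}$ gives
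$$M_{(\nu,d)}\cong M_{(s_i\nu,d)}.$$

We now show by induction on height that $\dim L_{(\nu,d)}\le1$, and that $L_{(\nu,d)}=0$ unless $\nu\in\Delta^+$. This is clear if $\nu$ is simple. Otherwise choose $i$ with $(\nu,\alpha_i)>0$. Then $L_{(\nu,d)}\cong M_{(s_i\nu,d)}$, and $s_i\nu$ either lies outside $Q^+\setminus\{0\}$ or has smaller height. The claim follows, since $s_i$ preserves the set of roots.

The map in the lemma is graded and surjective, so it is an isomorphism. ∎

Let $U^\ge\subset U$ be the subalgebra generated by the $e_{i,r}$ with $r\ge0$.

**Proposition 2.** *Take noncommutative polynomials of degree $\beta$ in the letters of non-negative exponent, with finite coefficients. If $\pi$ sends their values at $q=1$ to a spanning set of $\mathcal U(\mathfrak n[t])_\beta$, then their images span $U^\ge_\beta$. In particular, $\dim U^\ge_\beta\le p(\beta)$.*

*Proof.* At $q=1$, relation (1) becomes (8). Modulo (8), relation (2) becomes $\pm m!$ times (9).

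The words of degree $\beta$ with non-negative exponents span a finite-dimensional space. In it, consider the given polynomials together with all $u\rho v$, where $u,v$ are words and $\rho$ is a relation (1) or (2) with non-negative exponents. By Lemma 1 for $\Gamma=\mathbb N$, these vectors span at $q=1$. By (S1) they span over $K$. The $u\rho v$ vanish in $U$. ∎

## 3. The upper bound for $A$

Let $R=\varphi/D$ with $\varphi$ a colour-symmetric Laurent polynomial, and let $w=x_{i_1,r_1}\cdots x_{i_k,r_k}$ have the same weight. List the variables of $R$ so that $z_a$ has colour $i_a$, and define
$$\langle R,w\rangle=\text{the coefficient of }z_1^{r_1}\cdots z_k^{r_k}\text{ in the expansion of }R.$$
Set $\langle R,w\rangle=0$ if the weights differ. The functional $\langle R,-\rangle$ determines $R$. Its formation commutes with setting $q=1$, since $D$ does not involve $q$.

Call $R$ *regular* if its expansion lies in $K[[y_1,\dots,y_k]]$ for every ordering of the variables. By (5), this means that $\langle R,w\rangle=0$ whenever some prefix of $w$, possibly $w$ itself, has negative total exponent. This is a slope condition of the kind used in [N1].

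Let $A^\ge_\beta$ be the space of regular elements of $A$ of degree $\beta$. In every ordering, each $z_a$ and each $\zeta_{ab}$ is a power series in the $y$'s. Hence (3) gives $\Upsilon(U^\ge_\beta)\subset A^\ge_\beta$.

At $q=1$, the wheel conditions say that $\varphi$ vanishes when $1-a_{ij}$ variables of colour $i$ coincide with one of colour $j$. The next lemma is the easy half of the functional model of Feigin and Stoyanovsky [FS].

**Lemma 3.** *Suppose $\varphi$ has rational coefficients and satisfies the wheel conditions at $q=1$. Then $\langle\varphi/D,-\rangle$ factors through $\mathcal U(\mathfrak n[t^{\pm1}])$.*

*Proof.* By Lemma 1 for $\Gamma=\mathbb Z$, it suffices to show that the functional kills $u\rho v$, where $u,v$ are words and $\rho$ is a relation (8) or (9). We use the fact that the expansion of $1/(z-z')$ depends only on which of $z,z'$ comes first.

For (8), let $z,z'$ be the two variables belonging to $\rho$. The pairing is a coefficient in the difference of two expansions of $(z'-z)\varphi/D$. The two orderings differ only by exchanging the adjacent variables $z,z'$. No factor $z-z'$ remains in the denominator, so the expansions agree.

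For (9), let $z_1,\dots,z_m$ belong to the letters of colour $j$ in $\rho$, and let $z_0$ belong to its letter of colour $k$. Multiplying out the commutators expresses the pairing as a coefficient in a signed sum of $2^m$ expansions of $\varphi/D$. Each $z_a$ is placed to the left of $z_0$ with sign $+$, or to the right with sign $-$.

By the wheel condition,
$$\varphi=\sum_{a=1}^m(z_a-z_0)\varphi_a$$
for some Laurent polynomials $\varphi_a$. The denominator of $(z_a-z_0)\varphi_a/D$ has no factor joining $z_a$ to another of $z_0,\dots,z_m$. For this summand, the terms that differ only in the placement of $z_a$ therefore cancel in pairs. ∎

**Proposition 4.** $\dim A^\ge_\beta\le p(\beta)$.

*Proof.* Take any finite-dimensional subspace of $A^\ge_\beta$. Applying (S2) to the numerators gives a finite basis $R_1,\dots,R_n$ with linearly independent values $\bar R_c$. These values are regular and satisfy the wheel conditions at $q=1$. By Lemma 3 they give $n$ independent functionals on the degree $\beta$ part of
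$$\mathcal U(\mathfrak n[t^{\pm1}])=\mathcal U(\mathfrak n[t])\ \oplus\ t^{-1}\mathfrak n[t^{-1}]\cdot\mathcal U(\mathfrak n[t^{\pm1}]).$$
This decomposition is the classical PBW theorem. The functionals vanish on the second summand by regularity. Hence $n\le p(\beta)$. ∎

## 4. The lower bound

At $q=1$ the shuffle product is commutative, so a $q$-commutator can be divided by $q-q^{-1}$. We show that the resulting operation is the transpose of a lowering operator of $\mathfrak g$. This is an explicit instance of the Lie bialgebra duality behind [E2].

**Proposition 5.** $\dim\Upsilon(U^\ge_\beta)\ge p(\beta)$.

*Proof.* **Step 1: the lowering operator.** Normalize the Chevalley generators $f_i,h_i$ so that $[x_j,f_i]=\delta_{ij}h_i$ and $[h_i,x_j]=d_{ij}x_j$. Regard $\mathcal U(\mathfrak n[t])$ as the $\mathfrak g[t]$-module induced from the trivial module of $(\mathfrak n^-\oplus\mathfrak h)[t]$.

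Let $w=x_{i_1,r_1}\cdots x_{i_k,r_k}$ have all $r_a\ge0$, and identify words with their images under $\pi$. Commuting $f_i$, and then $h_it^{r_a}$, to the right gives
$$f_i\cdot w=-\sum_{a<b,\ i_a=i}d_{i\,i_b}\,w_{ab}.\tag{10}$$
Here $w_{ab}$ is obtained from $w$ by deleting the $a$-th letter and replacing $r_b$ by $r_a+r_b$.

**Step 2: its transpose.** For a finite $R\in\Upsilon(U^\ge)$ of weight $\nu$, put
$$\partial_iR=\frac{1_i*R-q^{(\alpha_i,\nu)}R*1_i}{q-q^{-1}}\in\Upsilon(U^\ge).$$
Write $R^{(a)}$ for $R$ evaluated at all the variables except $z_a$. By (3),
$$\partial_iR=\sum_{a:\,i_a=i}\frac{R^{(a)}}{q-q^{-1}}\left(\prod_{b\ne a}\frac{z_a-q^{-d_{i\,i_b}}z_b}{z_a-z_b}-\prod_{b\ne a}\frac{z_a-q^{d_{i\,i_b}}z_b}{z_a-z_b}\right).$$
Hence $\partial_iR$ is finite, and
$$\overline{\partial_iR}=\sum_{a:\,i_a=i}\ \sum_{b\ne a}d_{i\,i_b}\,\frac{z_b}{z_a-z_b}\,\bar R^{(a)}.$$

For $r_a\ge0$, the coefficient of $z_a^{r_a}$ in the expansion of $z_b/(z_a-z_b)$ is $-z_b^{-r_a}$ if $a<b$, and $0$ if $a>b$. Comparison with (10) gives
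$$\langle\overline{\partial_iR},u\rangle=\langle\bar R,f_i\cdot u\rangle\qquad\text{for all }u\in\mathcal U(\mathfrak n[t]).\tag{11}$$
Both sides are well defined by Lemma 3.

**Step 3: one function for each root.** For $\gamma=(\alpha,d)\in\Delta^+\times\mathbb N$, put $x_\gamma=x_\alpha t^d$. We construct a finite $E_\gamma\in\Upsilon(U^\ge_\gamma)$ with
$$\langle\bar E_\gamma,x_\gamma\rangle\ne0.\tag{12}$$
If $\alpha=\alpha_i$, take $E_\gamma=\Upsilon(e_{i,d})$. Otherwise choose $i$ with $\alpha-\alpha_i\in\Delta^+$ and take $E_\gamma=\partial_iE_{(\alpha-\alpha_i,d)}$. The element $f_i\cdot x_\gamma=[f_i,x_\alpha]t^d$ is a nonzero multiple of $x_{(\alpha-\alpha_i,d)}$. So (12) follows from (11) by induction on height.

**Step 4: independence.** At $q=1$ all the $\zeta_{ab}$ equal $1$. Thus (3) gives
$$\langle\overline{R*R'},u\rangle=\langle\bar R\otimes\bar R',\Delta u\rangle,$$
where $\Delta$ is the usual coproduct of $\mathcal U(\mathfrak n[t])$. The $x_\gamma$ are primitive. Therefore
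$$\big\langle\overline{E_{\gamma_1}*\dots*E_{\gamma_n}},\ x_{\delta_1}\cdots x_{\delta_m}\big\rangle\tag{13}$$
is a sum over all ways to distribute the $m$ factors $x_\delta$ among the $n$ factors $\bar E_\gamma$.

Since $\langle\bar E_\gamma,1\rangle=0$, the pairing (13) vanishes for $n>m$. For $n=m$, only the bijections that match degrees contribute. By (12), the pairing is then nonzero exactly when the multisets $\{\gamma_a\}$ and $\{\delta_a\}$ agree.

Take one product of the $E_\gamma$ for each multiset with sum $\beta$. By the classical PBW theorem there are $p(\beta)$ of these products. Suppose their values at $q=1$ satisfied a nontrivial linear relation. Choose a term of the relation with the fewest factors, and pair the relation with the corresponding product of the $x_\gamma$. Only that term survives, which is a contradiction. By (S1), the products are independent over $K$. ∎

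## 5. The isomorphism and PBW bases

**Proof of Theorem A.** Propositions 2, 4 and 5 are the three inequalities (7). They force $\Upsilon:U^\ge_\beta\to A^\ge_\beta$ to be a bijection between spaces of dimension $p(\beta)$.

Let $\tau$ be the automorphism $e_{i,r}\mapsto e_{i,r+1}$ of $U$. On $A$, let $\tau$ be multiplication by the product of all the variables, which is a bijection. Then $\Upsilon\tau=\tau\Upsilon$.

A large power of $\tau$ moves any element of $U$ into $U^\ge$. It also makes any homogeneous element of $A$ regular, because $z_1\cdots z_k=y_1y_2^2\cdots y_k^k$. Hence $\Upsilon$ is injective with image $A$. ∎

**Corollary 6.** *For each $\gamma=(\alpha,d)\in\Delta^+\times\mathbb Z$, choose a noncommutative polynomial $P_\gamma$ of degree $\gamma$, with finite coefficients, such that*

- *all exponents in $P_\gamma$ are at least $\lfloor d/|\alpha|\rfloor$, and*
- *$\pi(\bar P_\gamma)$ is a nonzero multiple of $x_\alpha t^d$.*

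*Let $e_\gamma$ be the image of $P_\gamma$ in $U$. Then, for any total order on $\Delta^+\times\mathbb Z$, the ordered monomials in the $e_\gamma$ form a basis of $U$.*

*Proof.* Consider the ordered monomials of degree $\beta$ in the $e_{(\alpha,d)}$ with $d\ge0$. They span $U^\ge_\beta$ by Proposition 2 and the classical PBW theorem. Their number is $p(\beta)=\dim U^\ge_\beta$, so they form a basis.

The hypotheses are invariant under shifting all exponents by the same integer. So the ordered monomials in the $e_{(\alpha,d)}$ with $d\ge-N|\alpha|$ form a basis of $\tau^{-N}U^\ge$. Take the union over $N$. ∎

## 6. Proof of Theorem B

**Part 1.** Define $\iota:A\to\mathcal F$ by letting $\iota(R)_{\mathbf i}$ be the expansion of $R/\prod_{a<b}\zeta_{ab}$. This map is injective. Dividing (3) by $\prod_{a<b}\zeta_{ab}$ gives (6), so it is multiplicative. The required homomorphism is $\iota\circ\Upsilon$.

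**Part 2.** Put $\Lambda=\Delta^+\times\mathbb Z$, and call a Lyndon word $u$ *live* if $\pi[u]\ne0$. The graded pieces of $\mathfrak n[t^{\pm1}]$ are one-dimensional in the degrees $\Lambda$ and zero in all others. So live words exist exactly in the degrees $\Lambda$, and a Lyndon word is standard exactly when it is the largest live word of its degree.

Such a largest word exists. The first letter of a Lyndon word is its smallest, and therefore has the largest exponent. Hence the exponents of all Lyndon words above a given one are bounded above. In a fixed degree the length and the sum of the exponents are fixed, so there are only finitely many such words. This proves part 2.

**Four observations.** The remaining parts use the following facts, in the spirit of [LR, Le].

**(a)** *If $P$ is a Lie polynomial of degree $\beta$ with $\pi P\ne0$, then $\ell(\beta)$ is at least the smallest word in $P$.*

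Write $P=\sum c_v[v]$. By triangularity, the smallest $v$ with $c_v\neq0$ is the smallest word in $P$. At least one $v$ with $c_v\ne0$ is live.

**(b)** *If $v,v'$ are live and $\beta=\deg v+\deg v'\in\Lambda$, then $\ell(\beta)\ge\min(vv',v'v)$.*

Apply (a) to $[[v],[v']]$. Its image is nonzero because $[x_\alpha,x_{\alpha'}]\ne0$ whenever $\alpha+\alpha'$ is a root.

**(c)** $\ell(\alpha,d-1)>\ell(\alpha,d)$.

Apply the derivation $x_{i,r}\mapsto x_{i,r-1}$ to $[\ell(\alpha,d)]$. It replaces each word by strictly larger words, and it multiplies the image under $\pi$ by $|\alpha|t^{-1}$. Now use (a).

**(d)** *Let $u=u_1u_2$ be a standard factorization and let $\{j,j'\}=\{1,2\}$. If $v>u_j$ and $v$ is no longer than $u_j$, then $v$, $vu_{j'}$ and $u_{j'}v$ all exceed $u$.*

For $j=1$, the word $v$ exceeds $u_1$ at some letter, so $vu_2>v>u$. Also $u_2v>u_2>u$. For $j=2$, we have $vu_1>v>u_2>u$ and $u_1v>u_1u_2$.

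Now let $u=\ell(\delta)$ have standard factorization $u_1u_2$, and put $\delta_j=\deg u_j$. Both factors are live, and in fact
$$u_j=\ell(\delta_j).\tag{14}$$
Otherwise (b) and (d), with $v=\ell(\delta_j)$, would give $\ell(\delta)>u$.

The next lemma and the exchange of exponents in its proof come from [NT].

**Lemma 7.** *Any two exponents in $u=\ell(\delta)$ differ by at most $1$.*

*Proof.* We use induction on length, so by (14) the claim holds for $u_1$ and $u_2$. Let $M$ be the first, hence largest, exponent of $u$. Suppose some exponent is at most $M-2$. It cannot occur in $u_1$. So it occurs in $u_2$, and all exponents of $u_2$ are at most $M-1$.

Let $P$ be the bracket monomial $[u_2]$ with this one exponent raised by $1$, and let $v=\ell(\delta_1-(0,1))$. Then $[[v],P]$ has degree $\delta$ and nonzero image. Every word of $[v]$ exceeds $u$, by (c) and (d). Every word of $P$ exceeds $u$, because its first exponent is at most $M-1$. So every word of $[[v],P]$ exceeds $u$, contradicting (a). ∎

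Thus the exponents of $\ell(\alpha,d)$ lie in $\{\lfloor d/|\alpha|\rfloor,\lceil d/|\alpha|\rceil\}$. In particular, if some word of degree $(\alpha,d)$ has all its exponents in $[-s,s]$, then so does $\ell(\alpha,d)$. Hence the standard Lyndon words for the finite subalphabets used in [NT] are exactly ours.

**Part 3.** Put $\delta=\beta+\gamma$. If $\ell(\beta)<\ell(\gamma)$, then (b) gives $\ell(\delta)>\ell(\beta)$. It remains to prove the following symmetric statement, by induction on the length of $u=\ell(\delta)$:
$$\max\big(\ell(\beta),\ell(\gamma)\big)>u.\tag{15}$$

Write $u=u_1u_2$ as in (14), and take scalar products using the weight components of degrees. Since $(\beta+\gamma,\delta_1+\delta_2)>0$, we may assume $(\beta,\delta_j)>0$ for some $j$. As in [NT], it follows that the weight of
$$\varepsilon=\delta_j-\beta=\gamma-\delta_{j'}$$
is a root or zero. Exchanging $(\beta,j)$ with $(\gamma,j')$ changes the sign of $\varepsilon$. So there are three cases to consider.

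- **$\varepsilon=0$.** One of $\ell(\beta),\ell(\gamma)$ equals $u_2$, which exceeds $u$.
- **$\varepsilon=(0,n)$ with $n>0$.** By (c), $\ell(\beta)>u_j$. By (d), $\ell(\beta)>u$.
- **$\varepsilon\in\Lambda$.** Apply the induction hypothesis to $\delta_j=\beta+\varepsilon$. One of the words $\ell(\beta),\ell(\varepsilon)$ exceeds $u_j$, and both are shorter than $u_j$. If it is $\ell(\beta)$, then (d) gives $\ell(\beta)>u$. If it is $v=\ell(\varepsilon)$, then (b) and (d) give $\ell(\gamma)\ge\min(vu_{j'},u_{j'}v)>u$.

This proves (15).

**Part 4.** The iterated $q$-commutator defining $e_{\ell(\gamma)}$ becomes $[\ell(\gamma)]$ at $q=1$, and $\pi[\ell(\gamma)]\ne0$. By Lemma 7 it satisfies the exponent condition of Corollary 6. Apply that corollary with the decreasing lexicographic order. ∎

## Appendix. The map $\Upsilon$ is well defined

This is due to Enriquez [E1] and is presupposed by the statement of Theorem A. Here is a direct check.

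**Relation (1).** Both sides map to
$$z^rz_0^s\,\frac{(z-q^{d_{ij}}z_0)(z-q^{-d_{ij}}z_0)}{z-z_0},$$
symmetrized if $i=j$. Here $z$ has colour $i$ and $z_0$ has colour $j$.

**Relation (2).** Let $z_1,z_2,\dots$ have colour $i$. The image of the left side is $z_0^s\sum_\sigma\prod_az_a^{r_{\sigma(a)}}$ times the function
$$\Sigma=\sum_k(-1)^k\binom mk_{q_i}1_i^{*k}*1_j*1_i^{*(m-k)}.$$
Put $\eta=q^{-d_{ij}}$, $\theta=q^{-d_{ii}}$ and $c_n=\eta^{-1}\theta^{1-n}$. By the $q$-binomial theorem, $\pm\Sigma$ is obtained from $1_j$ by applying the operators $R\mapsto1_i*R-c_nR*1_i$ for $n=1,\dots,m$.

Let $g_a(\theta)=\prod_{b\ne a}(z_a-\theta z_b)/(z_a-z_b)$, with $1\le a,b\le n$. Then
$$\sum_ag_a(\theta)=1+\theta+\dots+\theta^{n-1},\qquad\sum_az_ag_a(\theta)=\sum_az_a.$$
Indeed, the left sides are symmetric with at most simple poles on the diagonals. So they are polynomials, homogeneous of degrees $0$ and $1$. Letting $z_1\to\infty$ determines them.

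For $G_n=\prod_{a=1}^nz_0/(z_a-z_0)$, with $G_0=1_j$, it follows that
$$\begin{aligned}1_i*G_{n-1}-c_nG_{n-1}*1_i&=\frac{G_n}{z_0}\sum_a\Big((z_a-\eta z_0)g_a(\theta)-c_n\theta^{n-1}(\eta z_a-z_0)g_a(\theta^{-1})\Big)\\&=(c_n-\eta)(1+\theta+\dots+\theta^{n-1})\,G_n.\end{aligned}$$
Since $c_m=\eta$, we get $\Sigma=0$.

**The image lies in $A$.** The image of a word is a sum, over orderings of the variables, of a monomial times $\prod_{a<b}\zeta_{ab}$. The simple poles between variables of equal colour cancel by symmetry. So the image has the form $\varphi/D$ with $\varphi$ a Laurent polynomial.

Read the list (4) cyclically. Each variable $z_a$ and its successor $z_b$ satisfy $z_a=q^{-d_{i_ai_b}}z_b$. In any linear ordering, some variable precedes its successor. So every summand of $\varphi$ has a vanishing factor in its numerator. Its denominator involves only differences of variables of equal colour, and these do not vanish identically under (4). Hence $\varphi$ satisfies the wheel conditions. ∎
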